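\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\ee}{\bm{e}}
\newcommand{\ww}{\bm{w}}
\newcommand{\gc}{\overline{\bm{g}}}
\newcommand{\udf}{\bm{\varphi_u}}

\begin{document}

\title[Bidemocratic non-quasi-greedy bases]{A short proof of the existence of bidemocratic non-quasi-greedy bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
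Albiac, Ansorena, Berasategui, Bern\'a and Lassalle showed that a bidemocratic basis may fail to be quasi-greedy, and that this happens in $\ell_p$ for all $1<p<\infty$. Their main theorem turns a suitable bidemocratic basis of a quasi-Banach space into a non-total one, and bounds its quasi-greedy parameters from below by a power of $\log m$. We give a short, self-contained proof in which a single identity shows both that the new system spans the space and that its greedy sums are large. The argument needs no regularity of the fundamental function, and in $\ell_p$ it gives the exact value of the parameters. The same identity covers all separable Banach spaces with a complemented copy of $\ell_{p,q}$, without the Dilworth--Kalton--Kutzarova method.
\end{abstract}

\maketitle

\section{Introduction and background}\noindent
Let $\XX$ be a real or complex quasi-Banach space. We call a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ a \emph{basis} of $\XX$ if its linear span is dense and there is a bounded sequence $\XB^*=(\xx_n^*)_{n=1}^\infty$ in $\XX^*$ with $\xx_n^*(\xx_k)=\delta_{n,k}$. The basis is \emph{total} if $0$ is the only vector on which every $\xx_n^*$ vanishes. For any sequence $\XB$ put
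\[
\udf[\XB](m)=\sup\Big\{\Big\Vert\sum_{n\in A}\varepsilon_n\xx_n\Big\Vert\colon |A|\le m,\ |\varepsilon_n|=1\Big\},\quad m\in\NN.
\]
Evaluating a sum of $m$ biorthogonal functionals at the corresponding sum of vectors gives
\begin{equation}\label{eq:trivial}
m\le\udf[\XB](m)\,\udf[\XB^*](m),\quad m\in\NN.
\end{equation}
Following Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT}, we say that $\XB$ is \emph{bidemocratic} if the two sides of \eqref{eq:trivial} are of the same order. (Omitting the signs $\varepsilon_n$ changes $\udf$ by at most a constant factor, and so defines the same notion; see \cite[(8.3)]{AABW}.)

A finite set $A$ is a \emph{greedy set} of $f\in\XX$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ for all $n\in A$ and $k\notin A$. With $S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n$, the \emph{quasi-greedy parameters} of the basis are
\[
\gc_m[\XB]=\sup\left\{\frac{\Vert S_A(f)\Vert}{\Vert f\Vert}\colon f\in\XX\setminus\{0\},\ A\text{ a greedy set of }f,\ |A|=m\right\},
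\]
and $\XB$ is \emph{quasi-greedy} \cite{KT} if they are bounded.

Albiac, Ansorena, Berasategui, Bern\'a and Lassalle \cite{AABBL} proved that bidemocracy does not imply quasi-greediness. Their main theorem \cite[Theorem 3.6]{AABBL} removes the vector $\xx_1$ from a bidemocratic basis and adds multiples of it to the terms of a subsequence. The outcome is a non-total bidemocratic basis whose quasi-greedy parameters, under two regularity conditions, grow at least like a power of $\log m$. This applies to $\ell_p$ for $1<p<\infty$ \cite[Theorem 3.8]{AABBL}. The same article gives total and Schauder examples by separate constructions, which we do not revisit. Later, Albiac, Ansorena and Berasategui \cite{AAB} built highly conditional bidemocratic bases by extending the Dilworth--Kalton--Kutzarova (DKK) method \cite{DKK,AADK}. For recent work on non-total systems with greedy-type properties, see \cite{ABM}. The only proof of \cite[Theorem 3.6]{AABBL} that we know of is the original one.

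Most of the work in that proof goes into the lower bound. It uses a finite linear combination of the new basis vectors in which the $\xx_1$-component of an initial block is nearly cancelled by that of a distant block. One has to select the distant block \cite[Lemma 3.2]{AABBL} and estimate its Lorentz quasi-norm \cite[Lemma 3.4]{AABBL}. The estimate depends in turn on an integral inequality \cite[Lemma 3.1]{AABBL} and on the Dini condition for regular weights. In the absence of regularity, the failure of quasi-greediness is deduced from the theorem that quasi-greedy bases are total \cite[Corollary 4.5]{AABW}.

We keep the perturbation of \cite{AABBL}, together with the argument given there for the density of its span. Our observation is that there is nothing to cancel. All the coefficients of $\xx_1$ relative to the new basis are zero, so we may subtract any multiple of $\xx_1$ from a vector without changing its greedy sums. As a result, the error term in the density argument is itself a vector with a large greedy sum, and none of the tools just listed is needed. Section~\ref{sect:main} contains this proof. In Section~\ref{sect:compl} we use it to recover the application to spaces with a complemented copy of $\ell_{p,q}$ \cite[Corollary 3.7]{AABBL}, with neither the DKK method nor the assumption that the space has a Schauder basis.

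As for notation, $\alpha_m\lesssim\beta_m$ means that $\alpha_m\le C\beta_m$ with $C$ independent of $m$, and $\alpha_m\approx\beta_m$ means that $\alpha_m\lesssim\beta_m\lesssim\alpha_m$. We write $q'$ for the conjugate exponent of $q$, $\ee_n$ for the unit vectors, and $H_m=\sum_{n=1}^m1/n$.

\section{Greedy sums of a perturbed basis}\label{sect:main}\noindent
A \emph{weight} is a nonnegative sequence $\ww=(w_n)_{n=1}^\infty$ with $w_1>0$, and its \emph{primitive weight} is $s_m=\sum_{n=1}^m w_n$. The latter has the \emph{lower regularity property} (LRP) if there is an integer $b\ge2$ with $2s_m\le s_{bm}$ for all $m$. The Lorentz space $d_{1,q}(\ww)$ is defined by
\[
\Vert f\Vert_{d_{1,q}(\ww)}=\Big(\sum_{n=1}^\infty a_n^q\,s_n^{q-1}w_n\Big)^{1/q},
\]
where $(a_n)_{n=1}^\infty$ is the non-increasing rearrangement of $|f|$. A sequence $(u_k)_{k=1}^\infty$ in $\XX$ is \emph{dominated} by the unit vector basis of this space if $\Vert\sum_k b_ku_k\Vert\lesssim\Vert(b_k)\Vert_{d_{1,q}(\ww)}$ for all finitely supported $(b_k)$.

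Our only auxiliary step replaces $\ww$ with a non-increasing weight. It is the classical passage to a concave majorant (cf.\ \cite[Chapter 2, Section 5]{BS}). When $\ww$ is already non-increasing one can take $c_k=w_k$.

\begin{lemma}\label{lem:weight}
Let $\ww$ be a weight. Suppose that there is $D\ge1$ with $s_m/m\le Ds_k/k$ whenever $k\le m$. Then there is a non-increasing weight $(c_k)_{k=1}^\infty$ such that, with $L_m=\sum_{k=1}^m c_k/s_k$,
\[
\sum_{k=1}^m c_k\lesssim s_m,\qquad \sum_{k=1}^m\frac{w_k}{s_k}\le L_m,\qquad \log(2+s_m)\lesssim L_m,\qquad m\in\NN.
\]
\end{lemma}

\begin{proof}
Put $\sigma_m=D\inf_{k\in\NN}s_k(1+m/k)$ for $m\in\NN$. Considering $k\ge m$ and $k\le m$ separately gives $s_m\le\sigma_m$, and the choice $k=m$ gives $\sigma_m\le2Ds_m$. An infimum of positive increasing affine functions on $[0,\infty)$ is non-decreasing and concave, and it remains so if its value at $0$ is lowered to $\sigma_0=0$. Hence $c_k=\sigma_k-\sigma_{k-1}$ defines a non-increasing weight that satisfies the first estimate. The second follows by summation by parts, because $s_k\le\sigma_k$ and $1/s_k$ is non-increasing. Finally,
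\[
L_m\ge\sum_{k=1}^m\frac{c_{k+1}}{\sigma_k}\ge\sum_{k=1}^m\log\frac{\sigma_{k+1}}{\sigma_k}\ge\log\frac{s_m}{\sigma_1},
\]
which together with $L_m\ge1$ gives the third.
\end{proof}

The next statement contains \cite[Theorem 3.6]{AABBL}. There a lower bound is obtained only when $(s_m)_{m=1}^\infty$ has the LRP and $(s_m/m)_{m=1}^\infty$ is non-increasing.

\begin{theorem}\label{thm:main}
Let $1<q<\infty$, and let $\ww$ be a weight with unbounded primitive weight $(s_m)_{m=1}^\infty$. Let $\XB$ be a bidemocratic basis of a quasi-Banach space $\XX$ such that $\udf[\XB](m)\approx s_m$, and assume that some subsequence of $\XB$ is dominated by the unit vector basis of $d_{1,q}(\ww)$. Then $\XX$ has a non-total bidemocratic basis $\YB$ such that
\[
\udf[\YB](m)\approx s_m\quad\text{and}\quad\gc_m[\YB]\gtrsim\big(\log(2+s_m)\big)^{1/q'},\quad m\in\NN.
\]
In particular, $\YB$ is not quasi-greedy. If $(s_m)_{m=1}^\infty$ has the LRP, then $\gc_m[\YB]\gtrsim(\log m)^{1/q'}$ for $m\ge2$.
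\end{theorem}

\begin{proof}
Let $(\xx_{\eta(k)})_{k=1}^\infty$ be the dominated subsequence. The Lorentz quasi-norm is invariant under shifts, so we may discard the first term and assume that $\eta(1)\ge2$. By bidemocracy, $m/s_m$ is equivalent to the non-decreasing sequence $\udf[\XB^*](m)$. Thus Lemma~\ref{lem:weight} provides $(c_k)$ and $(L_m)$, and $L_m\to\infty$. Define $\YB=(\yy_n)_{n=2}^\infty$ by
\[
\yy_{\eta(k)}=\xx_{\eta(k)}+c_k\,\xx_1\quad(k\in\NN),\qquad \yy_n=\xx_n\quad(n\notin\eta(\NN)).
\]
The functionals $\YB^*=(\xx_n^*)_{n=2}^\infty$ are biorthogonal to $\YB$. A signed sum of at most $m$ vectors $\yy_n$ differs from the corresponding sum of vectors $\xx_n$ by $\lambda\xx_1$, where $|\lambda|\le c_1+\dots+c_m\lesssim s_m$. Therefore
\begin{equation}\label{eq:bidem}
\udf[\YB](m)\lesssim s_m,\qquad\udf[\YB^*](m)\le\udf[\XB^*](m)\lesssim m/s_m,
\end{equation}
and $\udf[\YB](m)\approx s_m$ by \eqref{eq:trivial}.

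Set $f_m=\sum_{k=1}^m s_k^{-1}\xx_{\eta(k)}$ and $g_m=\sum_{k=1}^m s_k^{-1}\yy_{\eta(k)}$. The definition of $\YB$ and the domination hypothesis give
\begin{equation}\label{eq:key}
g_m=f_m+L_m\,\xx_1,\qquad\Vert f_m\Vert\lesssim\Big(\sum_{k=1}^m\frac{w_k}{s_k}\Big)^{1/q}\le L_m^{1/q}.
\end{equation}
We use \eqref{eq:key} twice. First, it shows that $g_m/L_m\to\xx_1$. So the closed linear span of $\YB$ contains $\xx_1$, and hence every $\xx_n$. By \eqref{eq:bidem}, $\YB$ is a bidemocratic basis of $\XX$. It is not total, since every functional in $\YB^*$ vanishes at $\xx_1$.

Second, the coefficients of $f_m$ relative to $\YB$ are $1/s_k$ at $\eta(k)$ for $k\le m$, and zero elsewhere. So $A=\{\eta(1),\dots,\eta(m)\}$ is a greedy set of $f_m$, and $S_A(f_m)=g_m$ relative to $\YB$. Since $\xx_1^*(g_m)=L_m$,
\[
\gc_m[\YB]\ge\frac{\Vert g_m\Vert}{\Vert f_m\Vert}\ge\frac{L_m}{\Vert\xx_1^*\Vert\,\Vert f_m\Vert}\gtrsim L_m^{1/q'}\gtrsim\big(\log(2+s_m)\big)^{1/q'}.
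\]
Finally, the LRP gives $s_m\ge2^{\lfloor\log_bm\rfloor}s_1$, whence $\log(2+s_m)\gtrsim\log m$.
\end{proof}

\begin{remark}
The original proof also needs a step like Lemma~\ref{lem:weight} in order to cover arbitrary weights. It perturbs by $w_k\xx_1$ and uses that $\sum_{k\in A}w_k\le s_{|A|}$, which presupposes that $\ww$ has been chosen non-increasing.
\end{remark}

In $\ell_p$ the lemma is unnecessary, and the argument computes the quasi-greedy parameters exactly. We write out this case, which gives \cite[Theorem 3.8]{AABBL}, so that it can be read on its own.

\begin{theorem}\label{thm:lp}
Let $1<p<\infty$, and let $(\ee_n)_{n=0}^\infty$ be the unit vector basis of $\ell_p$. The vectors $\yy_n=\ee_n+n^{-1/p'}\ee_0$, $n\ge1$, form a non-total bidemocratic basis $\YB$ of $\ell_p$ with
\[
\gc_m[\YB]=\big(1+H_m^{p-1}\big)^{1/p},\quad m\in\NN.
\]
In particular, $\YB$ is not quasi-greedy.
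\end{theorem}

\begin{proof}
The coordinate functionals $\YB^*=(\ee_n^*)_{n=1}^\infty$ are biorthogonal to $\YB$ and vanish at $\ee_0$. We have $\udf[\YB^*](m)=m^{1/p'}$ and, since $\sum_{n=1}^m n^{-1/p'}\le p\,m^{1/p}$, also $\udf[\YB](m)\le(1+p)m^{1/p}$. The vector $f_m=\sum_{n=1}^m n^{-1/p}\ee_n$ satisfies
\[
\Vert f_m\Vert^p=H_m,\qquad\sum_{n=1}^m\ee_n^*(f_m)\,\yy_n=f_m+H_m\,\ee_0.
\]
Dividing the second identity by $H_m$ and letting $m\to\infty$ puts $\ee_0$ in the closed span of $\YB$, so $\YB$ is a non-total bidemocratic basis. The left side of that identity is a greedy sum of $f_m$, so $\gc_m[\YB]^p\ge1+H_m^{p-1}$. Conversely, if $f=(a_n)_{n=0}^\infty$ and $A\subseteq\NN$ has $m$ elements, H\"older's inequality gives
\[
\Vert S_A(f)\Vert^p=\sum_{n\in A}|a_n|^p+\Big|\sum_{n\in A}n^{-1/p'}a_n\Big|^p\le\big(1+H_m^{p-1}\big)\Vert f\Vert^p.\qedhere
\]
\end{proof}

\section{From a complemented subspace to the whole space}\label{sect:compl}\noindent
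To treat a space with a complemented copy of $\ell_{p,q}$, the authors of \cite{AABBL} first equip the whole space with a bidemocratic basis by the DKK method. This can be avoided. The final basis is not meant to be total, so its functionals may vanish on the entire complement, and it suffices to let the direction of the perturbation vary. The idea of making a biorthogonal system span the space by adding vectors on which its functionals vanish goes back to Singer \cite{Singer} and to Davis and Johnson \cite{DJ}.

\begin{proposition}\label{prop:sum}
Under the hypotheses of Theorem~\ref{thm:main}, its conclusions hold with $\XX\oplus\VV$ in place of $\XX$, for every separable Banach space $\VV$.
\end{proposition}

\begin{proof}
Give $\XX\oplus\VV$ the maximum quasi-norm, regard $\XX$ and $\VV$ as subspaces of it, and extend each $\xx_n^*$ by zero on $\VV$. Let $\eta$, $c_k$, $L_m$ and $f_m$ be as in the proof of Theorem~\ref{thm:main}, and put $L_0=0$. Choose a sequence $(v_j)_{j=1}^\infty$ in the unit ball $B_\VV$ that has every point of $B_\VV$ as a cluster point, and integers $0=m_0<m_1<\cdots$ with $L_{m_j}\ge jL_{m_{j-1}}$. Put $z_k=v_j$ for $m_{j-1}<k\le m_j$, and define $\YB=(\yy_n)_{n=2}^\infty$ by
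\[
\yy_{\eta(k)}=\xx_{\eta(k)}+c_k(\xx_1+z_k)\quad(k\in\NN),\qquad\yy_n=\xx_n\quad(n\notin\eta(\NN)).
\]
The functionals $(\xx_n^*)_{n=2}^\infty$ are still biorthogonal to $\YB$ and vanish at $\xx_1$, and \eqref{eq:bidem} still holds by the triangle inequality in $\VV$. The identity in \eqref{eq:key} becomes
\[
g_m:=\sum_{k=1}^m\frac{1}{s_k}\yy_{\eta(k)}=f_m+L_m(\xx_1+u_m),\qquad u_m=\frac1{L_m}\sum_{k=1}^m\frac{c_k}{s_k}z_k.
\]
We have $f_m/L_m\to0$ and $\Vert u_{m_j}-v_j\Vert\le2L_{m_{j-1}}/L_{m_j}\le2/j$. Hence the closed span of $\YB$ contains $\xx_1+B_\VV$. It therefore contains $\xx_1$, $\VV$ and every $\xx_n$, so $\YB$ is a non-total bidemocratic basis of $\XX\oplus\VV$. As before, $g_m$ is an $m$-term greedy sum of $f_m$ and $\xx_1^*(g_m)=L_m$, so $\gc_m[\YB]\gtrsim L_m^{1/q'}$.
\end{proof}

We close with \cite[Corollary 3.7]{AABBL}, with separability in place of the existence of a Schauder basis.

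\begin{corollary}
Let $p,q\in(1,\infty)$. Every separable Banach space that contains a complemented copy of $\ell_{p,q}$ has a non-total bidemocratic basis $\YB$ with $\udf[\YB](m)\approx m^{1/p}$ for $m\in\NN$ and $\gc_m[\YB]\gtrsim(\log m)^{1/q'}$ for $m\ge2$.
\end{corollary}

\begin{proof}
Up to an equivalent quasi-norm, $\ell_{p,q}=d_{1,q}(\ww)$ for the weight with primitive weight $s_m=m^{1/p}$, which has the LRP. Every signed sum of $m$ unit vectors has quasi-norm of order $m^{1/p}$. Hence the non-increasing rearrangement of $|f|$, for $f\in\ell_{p,q}$, satisfies $a_n\lesssim n^{-1/p}\Vert f\Vert$, and so $\sum_{n=1}^m a_n\lesssim m^{1/p'}\Vert f\Vert$. Thus the unit vector basis of $\ell_{p,q}$ is bidemocratic. The given space is isomorphic to $\ell_{p,q}\oplus\VV$ for some separable Banach space $\VV$, and Proposition~\ref{prop:sum} applies.
\end{proof}

\end{document}
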